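\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\begin{document}

\title{Approximate Undirected Maximum Flows\\without Congestion-Approximators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Peng's theorem that maximum flows in undirected
graphs can be $(1+\epsilon)$-approximated in $O(m\polylog(n)\epsilon^{-3})$
time. Our algorithm contracts a random forest, sparsifies the result, and
uses recursive calls on this smaller graph to perform mirror descent.
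It needs no congestion-approximator, cut-matching game, or expander
decomposition. The only graph algorithms of substance that we cite are
low-stretch spanning trees and cut sparsifiers.
\end{abstract}

\section{Introduction}

Given an undirected graph with capacities and a demand at each vertex, the
approximate maximum flow problem asks for a flow meeting the demands,
together with a cut showing that its congestion is within a factor
$1+\epsilon$ of the best possible. Sherman~\cite{Sherman13} and Kelner
\textit{et al.}~\cite{KLOS14} solved it in $m^{1+o(1)}$ time for fixed
$\epsilon$. Peng~\cite{Peng16} then obtained, with high probability,
a running time of
\[
O\left(m\log^{32}n\,(\log\log n)^2\max\{\log^9 n,\epsilon^{-3}\}\right).
\]

Peng's algorithm builds a congestion-approximator: a small family of cuts
that estimates the congestion of every demand at once. It does so with the
hierarchical decomposition of R\"acke, Shah and T\"aubig~\cite{RST14}, which
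rests on the cut-matching game~\cite{KRV09}. The flows that this game
requests come from Sherman's algorithm, and ultra-sparsifiers make the
resulting recursion terminate.

Li, Rao and Wang~\cite{LRW25} replaced the recursion by a bottom-up
hierarchy of weak expander decompositions. Fleischmann, Li and
Li~\cite{FLL25} streamlined their construction, and Vaughn~\cite{Vaughn26}
reduced the running time further with a new cut player. Wice's recent
algorithm for exact flows~\cite{Wice26} takes a congestion-approximator as a
subroutine. Every proof of Peng's theorem that we know of thus passes
through a hierarchy of clusters whose expansion is certified by
cut-matching games.

In this paper we prove the theorem without any such structure, with a
running time of $O(m\log^{17}n\,\epsilon^{-3})$ for arbitrary positive
capacities. The starting point is that mirror descent asks very little of
its preconditioner. The preconditioner must dominate the graph on all vertex
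potentials, but it has to be comparable to the graph on only \emph{one}:
the difference between the starting point and the optimum. One random
$j$-tree of M\k{a}dry~\cite{Madry10} has this property. It shrinks the graph
by any factor $\kappa$, at a loss of $\polylog(n)$ that does not depend on
$\kappa$. To compute potentials of error $\delta$, we proceed as follows:
\begin{enumerate}
\item Compute potentials of error $2\delta$.
\item Contract a random forest and sparsify, leaving a graph $K$ with at
most $m/\kappa$ edges.
\item Take $N=\polylog(n)/\delta$ steps of mirror descent, each of which is
a recursive call on $K$ with error $1/(2N)$.
\end{enumerate}
The running time obeys
\[
\mathcal{T}(m,\delta)\le \mathcal{T}(m,2\delta)
+N\,\mathcal{T}\left(\frac{m}{\kappa},\frac1{2N}\right)+m\kappa\polylog(n),
\]
which for $\kappa=8N^2\delta$ solves to $m\polylog(n)/\delta$. Deeper calls
need more accuracy, and they pay for it with larger size reductions. No flow
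is ever routed in a smaller graph or lifted from one. Flows are recovered
from potentials at the very end, by averaging.

The ingredients have clear precedents. Lemma~\ref{lem:forest} is M\k{a}dry's
construction, which builds on that of R\"acke~\cite{Racke08}; we include a
proof. M\k{a}dry already used the fact that a random $j$-tree preserves a
fixed cut, but his approximation factors multiply across the levels of
recursion. Preserving one unknown vector is also central to~\cite{CKLPPS22}.
Recursive preconditioning comes from Laplacian solvers~\cite{ST14}. It was
analyzed in expectation in~\cite{CKMPPRX14} and extended to $\ell_p$-norm
flows in~\cite{KPSW19}. We use mirror descent with an $\ell_p$
norm~\cite{NY83} in its dual averaging form~\cite{Nesterov09}, with restarts
as in~\cite{HK14} and inexact steps as in~\cite{DGN14}. The averaging
argument is that of Blackwell~\cite{Blackwell56} and of the $p$-norm
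perceptron~\cite{GLS01}, and the disposal of the last residual follows
Sherman~\cite{Sherman13}. To our knowledge, the recursion above is new.

Section~\ref{sec:background} states the three results that we cite and
derives the size reduction. Section~\ref{sec:algo} gives the algorithm and
ends with the main result, Theorem~\ref{thm:main}. We have chosen brevity
over small exponents: our bound improves on Peng's, but those
of~\cite{FLL25,Vaughn26} are better in both $\log n$ and $\epsilon$.

\section{Background}
\label{sec:background}

Let $G=(V,E,u)$ have $n$ vertices, $m$ edges, and positive capacities $u$.
By treating components separately and merging parallel edges, we assume that
it is connected and simple. Real arithmetic, including exponentials and
logarithms, has unit cost, as is customary for the method of~\cite{Sherman13}.

A \emph{demand} is a vector $b\in\mathbb{R}^V$ with sum zero. A
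\emph{potential} is a vector $x\in\mathbb{R}^V$, taken modulo constants.
Orient the edges arbitrarily and define $A=A_G$ by $(Ax)_e=u_e(x_v-x_w)$ for
$e=(v,w)$. We measure the flow on each edge in units of its capacity. Thus
a flow $f\in\mathbb{R}^E$ has congestion $\norm{f}_\infty$, and it meets $b$
when its \emph{residual} $b-A^Tf$ is zero. By linear programming duality,
the least congestion of a flow meeting $b$ is the norm
\[
\opt(b)=\max_{x\neq0}\ip{b}{x}/\norm{Ax}_1 .
\]

For a cut $\emptyset\ne S\subsetneq V$, write $b(S)$ for its total demand
and $u(S)$ for the capacity of its boundary, so that
$b(S)/u(S)\le\opt(b)$. A \emph{$(1+\epsilon)$-approximate flow/cut solution}
is a flow $f$ meeting $b$ and a cut $S$ with
$\norm{f}_\infty\le(1+\epsilon)\,b(S)/u(S)$.

Potentials are related to cuts through their level sets:
\begin{equation}\label{eq:levels}
\norm{Ax}_1=\int u(\{x>\tau\})\,d\tau,\qquad
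\ip{b}{x}=\int b(\{x>\tau\})\,d\tau .
\end{equation}
In particular, sorting $x$ gives a cut with
$b(S)/u(S)\ge\ip{b}{x}/\norm{Ax}_1$.

\subsection{Norms and Gaps}

Fix $L=\max\{2,\lceil\log_2m\rceil\}=O(\log n)$ according to the input
graph. It stays the same in all recursive calls, where $m\le 2^L$ denotes
the current number of edges. Let $p=1+1/L$, with conjugate exponent $q=L+1$.
In dimension at most $2^L$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\norm{\xi}_p\le\norm{\xi}_1\le2\norm{\xi}_p .
\end{equation}
We equip potentials with the norm $\norm{x}_G=\norm{Ax}_p$, and demands with
its dual norm $\norm{b}_{G*}$. By~\eqref{eq:holder},
\begin{equation}\label{eq:opt}
\opt(b)\le\norm{b}_{G*}\le2\opt(b).
\end{equation}

For $s\in\{p,q\}$, the gradient of $\frac12\norm{\xi}_s^2$ is the vector
$J_s(\xi)$ with entries $\norm{\xi}_s^{2-s}|\xi_i|^{s-1}\sign(\xi_i)$, where
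$J_s(0)=0$. Its norm in the conjugate exponent is $\norm{\xi}_s$, and
$\ip{J_s(\xi)}{\xi}=\norm{\xi}_s^2$.

Given any norm on potentials, we measure the error of $x$ for the demand $b$ by
\begin{equation}\label{eq:gap}
\gap(b,x)=\norm{b}_*^2-2\ip{b}{x}+\norm{x}^2\ \ge\ \left(\norm{b}_*-\norm{x}\right)^2 .
\end{equation}
A subscript will indicate the norm. Every $b$ has a potential of gap zero:
take a unit vector attaining $\norm{b}_*$ and multiply it by $\norm{b}_*$.

Call a norm \emph{$L$-convex} if, for all $x$ and $y$,
\[
\norm{x}^2+\norm{y}^2\ge2\left\lVert\frac{x+y}2\right\rVert^2+\frac1{2L}\norm{x-y}^2 .
\]

\begin{theorem}[see~\cite{BCL94}]\label{thm:convex}
For $1<p\le2$ and all real vectors $\xi,\zeta$,
\[
\norm{\xi+\zeta}_p^2+\norm{\xi-\zeta}_p^2\ge2\norm{\xi}_p^2+2(p-1)\norm{\zeta}_p^2 .
\]
\end{theorem}

This classical inequality says that $\ell_p$ is $L$-convex. Hence so is
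$\norm{\cdot}_G$, and so is any norm whose square is a sum of terms
$\norm{Mx}_p^2$ with $M$ linear. We use it through the following lemma.

\begin{lemma}\label{lem:step}
In an $L$-convex norm, all demands $r,h$ and potentials $x,y$ satisfy
\begin{align}
\norm{x-y}^2&\le2L\left(\gap(r,x)+\gap(r,y)\right),\label{eq:close}\\
\norm{r+h}_*^2&\le\norm{r}_*^2+2\ip{h}{y}+2L\norm{h}_*^2+\gap(r,y).\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
By $L$-convexity, $\gap(r,x)+\gap(r,y)\ge
2\gap(r,\frac{x+y}2)+\frac1{2L}\norm{x-y}^2$. Gaps are nonnegative, so
\eqref{eq:close} follows. For~\eqref{eq:step}, choose $x$ with
$\gap(r+h,x)=0$. This equation rearranges to
\[
\norm{r+h}_*^2=\norm{r}_*^2+2\ip{h}{y}+2\ip{h}{x-y}-\gap(r,x).
\]
Now use $2\ip{h}{x-y}\le2L\norm{h}_*^2+\frac1{2L}\norm{x-y}^2$ and
then~\eqref{eq:close}.
\end{proof}

\subsection{Random Forests and Size Reductions}

We cite two standard graph algorithms. They are the same two kinds of tool
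from which the ultra-sparsifiers in~\cite{Peng16} are built.

\begin{theorem}[low-stretch trees~\cite{AN19}]\label{thm:tree}
Given a connected graph with $m$ edges of positive lengths $\ell_e$, one can
find in $O(m\log m\log\log m)$ time a spanning tree $T$ with
$\sum_e d_T(e)/\ell_e=O(m\log m\log\log m)$. Here $d_T(e)$ is the distance in
$T$ between the ends of $e$.
\end{theorem}

Parallel edges may be allowed: subdivide each edge at its midpoint, and keep
the edges both of whose halves are in the tree. Fix $\alpha\ge L$ with
$\alpha=O(L\log L)$ so that, on at most $2m$ edges, the sum above is at most
$\alpha m$ and the time is $O(\alpha m)$.

\begin{theorem}[cut sparsifiers~\cite{BK15}]\label{thm:sparsify}
Given a connected capacitated graph with $j$ vertices and $m$ edges, one can
find in $O(m\log^3m)$ time a connected graph on the same vertices with
$O(j\log j)$ edges such that, with probability at least $7/8$, every cut has
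between one and two times its original capacity.
\end{theorem}

The time, size and connectivity guarantees may be taken to hold always,
since a run violating them can be stopped and replaced by any spanning tree.

Let $F$ be a spanning forest of $G$ with one root in each component, and let
$\pi(v)$ be the root of the component of $v$. For $e\in F$, let $S_e$ be the
set of vertices below $e$, and let $\Delta_ex$ be the value of $x$ at the
lower end of $e$ minus its value at the upper end. Then
\begin{equation}\label{eq:expand}
x=x\circ\pi+\sum_{e\in F}(\Delta_ex)\,\mathbf{1}_{S_e}.
\end{equation}
Define $(A_Fx)_e=u(S_e)\,\Delta_ex$ for $e\in F$. Since
$\norm{A\mathbf{1}_{S_e}}_1=u(S_e)$, the triangle inequality gives
\begin{equation}\label{eq:round}
\norm{A(x-x\circ\pi)}_1\le\norm{A_Fx}_1 .
\end{equation}

\begin{lemma}[after~\cite{Madry10}]\label{lem:forest}
For any integer $k\ge1$, we can sample in $O(mk\alpha L)$ time a rooted
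spanning forest $F$ with at most $\max\{1,4m/k\}$ roots such that
$\Ex\norm{A_Fx}_1\le6\alpha\norm{Ax}_1$ for every $x$.
\end{lemma}

\begin{proof}
For an edge $e$ of a spanning tree $T$, let $\load(e)$ be the total capacity
of the edges of $G$ whose tree paths use $e$. Put $\rho_e=\load(e)/u_e$ on
$T$ and $\rho_e=0$ elsewhere. Call $e$ \emph{heavy} if $\rho_e>k\alpha$, and
\emph{light} otherwise.

Start with weights $w_e=1$ and perform $kL$ rounds. In each round, let
$W=\sum_ew_e$ and $\mu_e=\lceil mw_e/W\rceil$, so that $\sum_e\mu_e\le2m$.
Apply Theorem~\ref{thm:tree} to the graph with $\mu_e$ copies of each $e$,
of length $\ell_e=\mu_e/u_e$. The resulting tree satisfies
\[
\sum_e\mu_e\rho_e=\sum_{e\in T}\ell_e\load(e)=\sum_eu_ed_T(e)
=\sum_e\mu_e\frac{d_T(e)}{\ell_e}\le\alpha m .
\]
So it has at most $m/k$ heavy edges, and $\sum_ew_e\rho_e\le\alpha W$. End
the round by multiplying the weight of each light edge by
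$1+\rho_e/(k\alpha)$, which is at least $2^{\rho_e/(k\alpha)}$.

A round multiplies $W$ by at most $1+1/k$, so at the end
$W\le m\exp(L)\le2^{3L}$. For each edge $e$, the sum of $\rho_e$ over the
rounds in which it is light is therefore at most $3Lk\alpha$. Let $T$ be the
tree of a uniformly random round. Then
$\Ex[\rho_e\cdot\mathbf{1}_{e\text{ light}}]\le3\alpha$ for every $e$. It
now suffices to find a rooted forest $F\subseteq T$ of light edges, with few
roots, in which $u(S_e)\le2\load(e)=2\rho_eu_e$.

If $T$ has no heavy edge, take $F=T$ with any root. Otherwise let $T'$ be
the smallest subtree containing the heavy edges. The roots are the ends of
the heavy edges and the vertices of degree at least three in $T'$. The
former include all leaves of $T'$ and so outnumber the latter, which gives
at most $4m/k$ roots. The roots divide $T'$ into paths. Obtain $F$ from $T$
by deleting an edge of least load from each path. This leaves one root in
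each component, and it deletes every heavy edge, since each is a path by
itself.

For $e\in F$, the only edges of $T$ leaving $S_e$ are $e$ and, if $e\in T'$,
the edge deleted from its path. Every edge of $G$ leaving $S_e$ contributes
to the load of one of these, so $u(S_e)\le2\load(e)$.

All loads of a tree, and all values $u(S_e)$, can be computed in $O(mL)$
time from lowest common ancestors and subtree sums. Each round therefore
costs $O(\alpha m)$.
\end{proof}

Contracting this forest and sparsifying gives our preconditioner.

\begin{corollary}\label{cor:reduce}
For $\kappa\ge1$, there is a routine $\textsc{Reduce}(G,\kappa)$ that takes
$O(m\kappa\alpha L^2)$ time and produces a connected graph $K$ with at most
$m/\kappa$ edges, and an $L$-convex norm $\norm{\cdot}_H$ on the potentials
of $G$, such that:
\begin{enumerate}
\item For any potential $z$ fixed in advance, with probability at least
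$3/4$ we have both $\norm{z}_H\le300\alpha\norm{z}_G$ and
$\norm{h}_{H*}\le3\norm{h}_{G*}$ for all demands $h$.
\item Each demand $r$ on $G$ determines a demand $r_K$ on $K$ with
$\norm{r_K}_{K*}\le\norm{r}_{H*}$. Each potential $y_K$ on $K$ then
determines a potential $y=\textsc{Extend}(r,y_K)$ on $G$ with
$\gap_H(r,y)=\gap_K(r_K,y_K)$. Both are computable in $O(m)$ time.
\end{enumerate}
\end{corollary}

\begin{proof}
Sample $F$ by Lemma~\ref{lem:forest}, contract each component to its root,
and apply Theorem~\ref{thm:sparsify} to obtain $K$. This graph has no edges
if there is one root, and $O(mL/k)$ edges otherwise. A suitable
$k=\Theta(\kappa L)$ gives the stated size and time. Writing $x_K$ for the
restriction of $x$ to the roots, define
\[
\norm{x}_H^2=\norm{A_Fx}_p^2+\norm{A_Kx_K}_p^2 .
\]

Suppose that the sparsifier succeeds. By~\eqref{eq:levels},
$\norm{A_Kx_K}_1$ is then between one and two times $\norm{A(x\circ\pi)}_1$.
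With~\eqref{eq:holder} and~\eqref{eq:round}, this gives for every $x$
\begin{align*}
\norm{x}_G&\le\norm{A_Fx}_1+\norm{A_Kx_K}_1\le2\sqrt2\,\norm{x}_H,\\
\norm{x}_H&\le\norm{A_Fx}_1+\norm{A_Kx_K}_1\le3\norm{A_Fx}_1+2\norm{Ax}_1 .
\end{align*}
The first line implies the bound on dual norms. By Markov's inequality,
$\norm{A_Fz}_1\le48\alpha\norm{Az}_1$ with probability at least $7/8$. The
second line then gives $\norm{z}_H\le146\alpha\norm{Az}_1\le300\alpha\norm{z}_G$.

For Part 2, identity~\eqref{eq:expand} shows that $y_K$ and $A_Fy$ are
independent coordinates for $y$, and that
$\ip{r}{y}=\ip{r_K}{y_K}+\ip{r_F}{A_Fy}$. Here $r_K$ sums $r$ over each
component and $(r_F)_e=r(S_e)/u(S_e)$. Hence
$\norm{r}_{H*}^2=\norm{r_K}_{K*}^2+\norm{r_F}_q^2$, and
\[
\gap_H(r,y)=\gap_K(r_K,y_K)
+\left(\norm{r_F}_q^2-2\ip{r_F}{A_Fy}+\norm{A_Fy}_p^2\right).
\]
\textsc{Extend} sets $A_Fy=J_q(r_F)$, which makes the last term zero. This
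takes one pass up the forest and one pass down.
\end{proof}

\section{Recursive Algorithm}
\label{sec:algo}

\subsection{Computing Potentials}

Figure~\ref{fig:algo} gives the routine for finding a potential of small
gap. In it, $C$ is a large absolute constant, and every call uses fresh
randomness. The graph $K$ has fewer edges than $G$, since $\kappa\ge N>1$.
We can therefore argue by induction on the number of edges and, for a fixed
graph, on $\lceil\log_2(1/\delta)\rceil$.

\begin{figure}[ht]
\noindent\fbox{\begin{minipage}{0.96\textwidth}
$x=\textsc{Potential}(G,b,\delta)$
\begin{enumerate}
\item If $\delta\ge1$ or $G$ has no edges, return $0$.\label{ln:base}
\item Set $\eta\leftarrow\delta/(720L)$,
$N\leftarrow\lceil C\alpha^2L^2/\delta\rceil$, and $\kappa\leftarrow8N^2\delta$.
\item $x_0\leftarrow\textsc{Potential}(G,b,2\delta)$,
\ $r_0\leftarrow0$, \ $y_0\leftarrow0$.
\item $(K,H)\leftarrow\textsc{Reduce}(G,\kappa)$.
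\item For $t=0,\ldots,N-1$:
\begin{enumerate}
\item $h_t\leftarrow b-A^TJ_p(Ax_t)$ and $r_{t+1}\leftarrow r_t+\eta h_t$.
\item $y_{t+1}\leftarrow\textsc{Extend}\left(r_{t+1},
\textsc{Potential}\left(K,(r_{t+1})_K,\frac1{2N}\right)\right)$.
\item $x_{t+1}\leftarrow x_0+y_{t+1}$.
\end{enumerate}
\item Return the $x_t$, $0\le t\le N$, minimizing $\norm{x_t}_G^2-2\ip{b}{x_t}$.
\end{enumerate}
\end{minipage}}
\caption{Recursive mirror descent for vertex potentials}
\label{fig:algo}
\end{figure}

\begin{lemma}\label{lem:correct}
The output $x$ of $\textsc{Potential}(G,b,\delta)$ satisfies
\[
\Ex\gap_G(b,x)\le\delta\norm{b}_{G*}^2 .
\]
\end{lemma}

\begin{proof}
Write $\beta=\norm{b}_{G*}^2$. The claim holds on Line~\ref{ln:base},
because $\gap_G(b,0)=\beta$, and $\beta=0$ if $G$ has no edges. Otherwise let
$\gamma_t=\gap_G(b,x_t)$, so that the output has gap $\min_t\gamma_t$.

Condition on $x_0$. Let $z=x^*-x_0$, where $\gap_G(b,x^*)=0$.
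By~\eqref{eq:close}, $\norm{z}_G^2\le2L\gamma_0$. The vector $z$ is fixed
before \textsc{Reduce} is called, so the event in Part~1 of
Corollary~\ref{cor:reduce} has probability at least $3/4$. Condition for now
on an outcome $(K,H)$ in this event, so that
$\norm{z}_H^2=O(\alpha^2L\gamma_0)$.

The gradient of the convex function $\gap_G(b,\cdot)$ at $x_t$ is $-2h_t$,
and $x^*-x_t=z-y_t$. Also, H\"older's inequality and~\eqref{eq:gap} give
$\norm{h_t}_{G*}\le\sqrt\beta+\norm{x_t}_G\le2\sqrt\beta+\sqrt{\gamma_t}$.
These two facts yield, respectively,
\begin{equation}\label{eq:gradient}
2\ip{h_t}{z-y_t}\ge\gamma_t
\qquad\text{and}\qquad
\norm{h_t}_{H*}^2\le45(\beta+\gamma_t).
\end{equation}

We track the quantity
\[
P_t=\gap_H(r_t,z)+\norm{z}_H^2 .
\]
It starts at $P_0=2\norm{z}_H^2$, and \eqref{eq:gap} implies
$P_t\ge\frac12\norm{r_t}_{H*}^2$. Apply~\eqref{eq:step} in the norm $H$,
then~\eqref{eq:gradient}, and then $90L\eta=\delta/8\le1/2$:
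\begin{align*}
P_{t+1}-P_t
&=\norm{r_t+\eta h_t}_{H*}^2-\norm{r_t}_{H*}^2-2\eta\ip{h_t}{z}\\
&\le\gap_H(r_t,y_t)-2\eta\ip{h_t}{z-y_t}+2L\eta^2\norm{h_t}_{H*}^2\\
&\le\gap_H(r_t,y_t)-\eta\gamma_t+90L\eta^2(\beta+\gamma_t)\\
&\le\gap_H(r_t,y_t)-\frac\eta2\left(\gamma_t-\frac{\delta\beta}4\right).
\end{align*}
The inductive hypothesis on $K$ and Part~2 of Corollary~\ref{cor:reduce} give
\[
\Ex\gap_H(r_t,y_t)\le\frac1{2N}\Ex\norm{r_t}_{H*}^2\le\frac1N\Ex P_t ,
\]
and this is trivially true for $t=0$ as well. Put
$D=\frac\eta2\left(\Ex\min_t\gamma_t-\delta\beta/4\right)$. We have shown
that $\Ex P_{t+1}\le(1+1/N)\Ex P_t-D$. Unrolling this recurrence, with
$a=(1+1/N)^N\ge2$, gives
\[
0\le\Ex P_N\le aP_0-(a-1)ND .
\]
Hence $ND\le2P_0$. As $\eta N\ge C\alpha^2L/720$, for large enough $C$ we get
\[
\Ex\min_t\gamma_t\le\frac{\delta\beta}4+\frac{8\norm{z}_H^2}{\eta N}
\le\frac{\delta\beta}4+\frac{\gamma_0}8 .
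\]

The remaining outcomes of \textsc{Reduce} have probability at most $1/4$,
and on them we still have $\min_t\gamma_t\le\gamma_0$. Finally,
$\Ex\gamma_0\le2\delta\beta$ by induction. The expected gap of the output is
thus at most $\delta\beta/4+(1/8+1/4)\cdot2\delta\beta=\delta\beta$.
\end{proof}

\begin{lemma}\label{lem:time}
For $\delta<1$, $\textsc{Potential}(G,b,\delta)$ takes
$O(m\alpha^5L^6/\delta)$ time.
\end{lemma}

\begin{proof}
Charge each call that returns on Line~\ref{ln:base} to its caller. Since
$N\le\kappa=O(\alpha^4L^4/\delta)$, the work outside the other recursive
calls is $O(m\kappa\alpha L^2+mN)\le Qm/\delta$ for some $Q=O(\alpha^5L^6)$.
The total is at most $4Qm/\delta$ by induction, because
\[
\frac{4Qm}{2\delta}+N\cdot4Q\,\frac m\kappa\cdot2N+\frac{Qm}\delta
=(2+1+1)\frac{Qm}\delta .\qedhere
\]
\end{proof}

\subsection{Recovering Flows}

From here on, all work takes place in the input graph. Call a flow $f$
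\emph{certified} for $b$ if it comes with a cut $S$ such that
$\norm{f}_\infty\le b(S)/u(S)$. Such a flow need not meet $b$. Its congestion
is at most $\opt(b)$, so by~\eqref{eq:opt} its residual $h$ satisfies
\begin{equation}\label{eq:width}
\norm{h}_{G*}\le2\opt(h)\le4\opt(b).
\end{equation}
An average of certified flows is certified by the best of their cuts. We
will average flows of the following simple kind.

\begin{lemma}\label{lem:two}
Given $b$ and two potentials $y,y'$, we can find in $O(mL)$ time a certified
flow whose residual is orthogonal to both.
\end{lemma}

\begin{proof}
If $b$ is orthogonal to both, take the zero flow and any cut with
$b(S)\ge0$. Otherwise we may assume, without changing the span of $y$ and
$y'$, that $\ip{b}{y}=1$ and $\ip{b}{y'}=0$. Choose $x=y+sy'$ to minimize
$\norm{Ax}_1$, by sorting the breakpoints of this convex piecewise linear
function of $s$. We have $Ax\ne0$ because $\ip{b}{x}=1$.

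Zero is a subgradient at the minimum. That is, some $\sigma\in[-1,1]^E$
agrees with $\sign(Ax)$ on the support of $Ax$ and has
$\ip{\sigma}{Ay'}=0$. Its other entries are subject to just this one
equation, and can be chosen greedily. Let $f=\sigma/\norm{Ax}_1$. Then
$\ip{A^Tf}{x}=1$ and $\ip{A^Tf}{y'}=0$, so the residual is orthogonal to $x$
and $y'$, and hence to $y$. As $\norm{f}_\infty=\ip{b}{x}/\norm{Ax}_1$, a
level set of $x$ certifies $f$.
\end{proof}

\begin{lemma}\label{lem:almost}
Given $b$ and $0<\theta\le1$, we can find in $O(m\alpha^5L^9\theta^{-3})$
time a certified flow whose residual $h$ has $\Ex\opt(h)\le\theta\opt(b)$.
\end{lemma}

\begin{proof}
Let $N=\lceil16L/\theta\rceil$. An \emph{$M$-oracle} is a randomized routine
that, given any potential $y$, returns a certified flow whose residual $h$
has $\ip{h}{y}=0$ and $\Ex\norm{h}_{G*}^2\le M$.

We \emph{average} an $M$-oracle as follows. Start with $r_0=0$. For
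$t=0,\ldots,N-1$, call the oracle on $\textsc{Potential}(G,r_t,1/N)$, and
add the resulting residual to $r_t$ to obtain $r_{t+1}$.
Inequality~\eqref{eq:step} and Lemma~\ref{lem:correct} give
\[
\Ex\norm{r_{t+1}}_{G*}^2\le(1+1/N)\Ex\norm{r_t}_{G*}^2+2LM .
\]
Hence $\Ex\norm{r_N}_{G*}^2\le2LMN\left((1+1/N)^N-1\right)\le4LMN$. The
average of the $N$ flows is certified, and its residual $r_N/N$ has expected
squared norm at most $(4L/N)M$.

We use this construction twice. Let $M=16\opt(b)^2$. For fixed $y$,
Lemma~\ref{lem:two} is an $M$-oracle in the argument $y'$,
by~\eqref{eq:width}. All the residuals it returns are orthogonal to $y$, and
so is their average. Averaging this oracle is therefore, as a function of
$y$, a $(4L/N)M$-oracle. Averaging the new oracle gives a certified flow with
\[
\Ex\norm{h}_{G*}^2\le(4L/N)^2M\le\theta^2\opt(b)^2 .
\]
The claim follows from~\eqref{eq:opt} and Jensen's inequality. We have used
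Lemma~\ref{lem:two} $N^2$ times and made $N^2+N$ calls to
\textsc{Potential}. Each of these costs $O(m\alpha^5L^6N)$ by
Lemma~\ref{lem:time}.
\end{proof}

Averaging only once, with a larger $N$, would already give near-linear time.
The second level improves the dependence on the error from $\theta^{-4}$ to
$\theta^{-3}$.

\begin{theorem}\label{thm:main}
Given an undirected graph with positive capacities, a demand $b$, and
$0<\epsilon\le1$, we can compute with high probability a
$(1+\epsilon)$-approximate flow/cut solution in
$O(m\log^{17}n\,\epsilon^{-3})$ time.
\end{theorem}

\begin{proof}
Let $\theta=\epsilon/12$ and $b_0=b$. For $i=0,\ldots,L$, apply
Lemma~\ref{lem:almost} to $b_i$, obtaining a flow $f_i$ with residual
$b_{i+1}$. Then $\norm{f_i}_\infty\le\opt(b_i)$ and
$\Ex\opt(b_i)\le\theta^i\opt(b)$.

Route $b_{L+1}$ on a spanning tree of maximum capacity. Each tree edge has at
least a $1/m$ fraction of the capacity of the cut that it determines, so
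this has congestion at most $m\opt(b_{L+1})$. The sum $f$ of all these flows
meets $b$. If $S$ is the cut certifying $f_0$, then
\[
\norm{f}_\infty-\frac{b(S)}{u(S)}\le\sum_{i=1}^L\opt(b_i)+m\opt(b_{L+1}).
\]
Since $\theta\le1/2$ and $m\le2^L$, the right side has expectation at most
$3\theta\opt(b)=\frac\epsilon4\opt(b)$. With probability at least $1/2$ it
is at most $\frac\epsilon2\opt(b)\le\frac\epsilon2\norm{f}_\infty$, and then
\[
\norm{f}_\infty\le\frac1{1-\epsilon/2}\cdot\frac{b(S)}{u(S)}
\le(1+\epsilon)\frac{b(S)}{u(S)} .
\]

This conclusion can be checked in linear time, so $\lceil c\log_2n\rceil$
independent attempts find a solution with probability at least $1-n^{-c}$.
For constant $c$, they use Lemma~\ref{lem:almost} $O(L^2)$ times. The total
time is
\[
O(m\alpha^5L^{11}\epsilon^{-3})
=O\left(m\log^{16}n\,(\log\log n)^5\epsilon^{-3}\right).\qedhere
\]
\end{proof}

For $b=\mathbf{1}_s-\mathbf{1}_t$, scaling $f$ to congestion one gives a
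$(1+\epsilon)$-approximate maximum $s$-$t$ flow, and $S$ is a
$(1+\epsilon)$-approximate minimum cut.

Peng also deduces a near-linear time construction of hierarchical tree
decompositions, by supplying his flow algorithm to that of~\cite{RST14}.
Theorem~\ref{thm:main} can be supplied in the same way. That application
still relies on~\cite{RST14}, which the flow algorithm itself no longer needs.

\end{document}
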